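# An Ergodic Theorem for Thermodynamic Chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The metastate of a spin glass is meant to record how often each thermodynamic state appears as the system size varies at fixed couplings. The existing theorem justifies this reading only along an unspecified sparse sequence of sizes. We prove almost sure theorems that use every size, with explicit weights, for the Edwards-Anderson model with periodic boundary conditions in any dimension and at any temperature.

For arbitrary i.i.d. couplings and weights $1/L$, the size-to-size statistics of any translation-invariant order parameter in one sample reproduce its sample-to-sample statistics. This applies to the Parisi overlap distribution.

For symmetric unimodal couplings and weights $1/(L\log L)$, the size average of every correlation at a fixed location converges. The entire histogram of states converges to the Aizenman-Wehr metastate in the paramagnetic, droplet and chaotic pairs pictures, and at zero temperature for continuous couplings. In the nonstandard mean-field picture we obtain the limiting histogram of each nearest-neighbor correlation.

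## I. Introduction

Whether a short-range spin glass has one pair of pure states or many is a long-standing open question. If it has many, the Gibbs state in a large cube need not converge as the cube grows [1]. The meaning of the thermodynamic limit is then part of the problem.

Newman and Stein [2,3] showed that an infinite-volume order parameter cannot be both translation-invariant and non-self-averaging. This excludes the standard mean-field picture of the Edwards-Anderson (EA) model [4]. They proposed to treat the size $L$ as the time of a chaotic dynamical system, and to describe a sample by the histogram of its finite-volume states, the *metastate*. Dependence on the sample should then reappear as dependence on $L$ within one sample.

That proposal needs an ergodic theorem, and Ref. [3] assumes one. What has been proved [5] is that the histogram converges along *some* coupling-independent sequence of sizes, to the metastate constructed by Aizenman and Wehr (AW) [6]. The sequence comes from compactness, so it may depend on the model and the temperature, and nothing bounds its growth. The review [7] states the result in this form.

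Some change to the plain histogram is necessary in general. Külske [8] showed that it can fail to converge almost surely in mean-field models, and related examples appear in Ref. [9]. The structure theory of metastates, developed most fully by Read [10], concerns the limits themselves and does not say how one sample approaches them.

We prove two forms of the ergodic theorem. In both, sizes are reweighted and none is discarded.

The first holds for every coupling distribution, including $\pm J$. It is a quantitative, finite-volume counterpart of the self-averaging theorem of Refs. [2,3]. Translation-invariant observables at well-separated sizes are nearly uncorrelated, so non-self-averaging *is* size dependence, with the same statistics.

The second concerns the state at a fixed location, where translation invariance alone does not suffice. We prove it for all symmetric unimodal coupling distributions, with no moment assumption. These include the Gaussian, uniform, two-sided exponential and Cauchy distributions, and their bond-diluted versions.

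The second form builds on a recent observation: Gaussian couplings conditioned on a Gibbs sample have a strongly log-concave law. It appears in Ref. [11], and in the work of Aronow, Lopatto, Marinari and Parisi on the EA model in high dimension [12], where earlier uses are cited. We use in addition that the conditional density is *monotone*. This removes the Gaussian assumption and bounds the effect of deleting bonds uniformly in temperature.

Section II defines the model and the averages. Section III treats translation-invariant order parameters. Section IV proves the bond-deletion estimate. Section V applies it to size averages of correlations, and Section VI to the histogram itself. Section VII discusses what remains open.

## II. The Edwards-Anderson model and its metastates

Let $\Lambda_L=\{-L,\dots,L\}^d$ and $n_L=2L+1$. The bond $e=(x,i)$ joins $x$ to its neighbor $x'$ in the $i$th positive direction, and we write $\sigma_e=\sigma_x\sigma_{x'}$ for Ising spins $\sigma$. The couplings $J_e$ are independent with common law $\nu$.

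Put $E_L=\Lambda_L\times\{1,\dots,d\}$. Regarding $\Lambda_L$ as a torus, define

$$
\rho_J^{(L)}(\sigma)\propto\exp\Big(\beta\sum_{e\in E_L}J_e\sigma_e\Big),\qquad 0<\beta<\infty. \tag{1}
$$

At $\beta=\infty$ we take the uniform distribution on ground states. Expectation in $\rho_J^{(L)}$ is denoted by $\langle\cdot\rangle_L$, and expectation over the couplings by $\mathbb E$. All sizes use the same $J$, and $\mathcal F_L$ is the $\sigma$-field of the couplings in $E_L$.

Extending spins periodically makes $\rho_J^{(L)}$ a state on $\mathbb Z^d$. States form a compact metrizable space under convergence of the correlations $\langle\sigma_A\rangle$, where $\sigma_A=\prod_{x\in A}\sigma_x$ and $A$ is finite.

An *AW joint law* is a subsequential limit of the law of $(J,\rho_J^{(L)})$. The corresponding *AW metastate* $\kappa_J$ is the conditional law of the state given $J$. It is *dispersed* if it is not a point mass.

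To average over sizes, choose weights $a_L\in[0,1]$, $L\ge2$, with $A_N=\sum_{L\le N}a_L\to\infty$, and set

$$
\mathrm{Av}_N X_L=\frac1{A_N}\sum_{L\le N}a_LX_L,
\qquad
\lambda_{J,N}=\mathrm{Av}_N\,\delta_{\rho_J^{(L)}} .
$$

We call $\lambda_{J,N}$ the *histogram*. Two conditions on the weights will be used:

$$
\text{(A)}\quad \sup_L\sum_{L\le L'\le 2L}a_{L'}<\infty,
\qquad\qquad
\text{(B)}\quad \sup_L\sum_{L\le L'\le L^2}a_{L'}<\infty .
$$

Condition (A) holds for $a_L=1/L$, and for equal weights along any sequence with $L_{k+1}\ge(1+\varepsilon)L_k$. Condition (B) holds for $a_L=1/(L\log L)$, and for equal weights along any sequence with $L_{k+1}\ge L_k^{1+\varepsilon}$.

We use the following standard law of large numbers.

**Lemma 1.** *If the $X_L$ are uniformly bounded and*
$$\sup_L\sum_{L'\ge L}a_{L'}\,|\mathbb E X_LX_{L'}|<\infty,$$
*then $\mathrm{Av}_NX_L\to0$ almost surely.*

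*Proof.* Expanding the square gives $\mathbb E(\mathrm{Av}_NX_L)^2\le C/A_N$. Let $N_k$ be the first $N$ with $A_N\ge k^2$. The second moments along $N_k$ are summable, so there is almost sure convergence along $N_k$. The terms between $N_k$ and $N_{k+1}$ have total weight at most $2k+2=o(A_{N_k})$. ∎

## III. Non-self-averaging as size dependence

In this section $\nu$ is arbitrary. Call a function of the couplings in $E_L$ *invariant* if it is unchanged by translations of the torus $\Lambda_L$.

**Theorem 1.** *If $G_L$ is invariant and square-integrable, then for $\ell\le L$,*

$$
\mathrm{Var}\,\mathbb E[G_L\mid\mathcal F_\ell]\le (n_\ell/n_L)^d\,\mathrm{Var}\,G_L . \tag{2}
$$

*If the $G_L$ are invariant and uniformly bounded, and the weights satisfy (A), then*

$$
\mathrm{Av}_N\,(G_L-\mathbb EG_L)\to0\quad\text{almost surely.} \tag{3}
$$

The proof adapts the argument of Dembo, Kagan and Shepp [13] for partial sums. Logarithmic weights are familiar from the almost sure central limit theorem [14].

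*Proof.* Use the Hoeffding decomposition $G_L=\sum_{S\subseteq E_L}g_S$. Here $g_S$ depends only on the couplings in $S$ and has mean zero in each of them. The terms are orthogonal, and conditioning on $\mathcal F_\ell$ retains exactly those with $S\subseteq E_\ell$.

By invariance, $\|g_{S+y}\|_2=\|g_S\|_2$ for every torus translation $y$. Hence

$$
\mathrm{Var}\,\mathbb E[G_L\mid\mathcal F_\ell]
=\sum_{S\ne\emptyset}\|g_S\|_2^2\;\frac{\#\{y:S+y\subseteq E_\ell\}}{n_L^d}.
$$

Fix a bond $(x,i)\in S$. The inclusion $S+y\subseteq E_\ell$ requires $x+y\in\Lambda_\ell$, which holds for $n_\ell^d$ values of $y$. This proves (2).

Since $G_\ell$ is $\mathcal F_\ell$-measurable, (2) and the Cauchy-Schwarz inequality give $|\mathrm{Cov}(G_\ell,G_L)|\le C(\ell/L)^{d/2}$. Sum over the intervals $2^j\ell\le L\le2^{j+1}\ell$, use (A), and apply Lemma 1. ∎

Let $P_J^{(L)}$ be the distribution of the overlap $n_L^{-d}\sum_{x\in\Lambda_L}\sigma_x\sigma'_x$ of two independent samples from $\rho_J^{(L)}$. It is invariant. Apply (3) to a countable dense set of continuous functions $h$ of a probability measure on $[-1,1]$. We find that for almost every $J$, and all continuous $h$ simultaneously,

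$$
\mathrm{Av}_N\,h\big(P_J^{(L)}\big)-\mathrm{Av}_N\,\mathbb E\,h\big(P_J^{(L)}\big)\to0 . \tag{4}
$$

*Thus the overlap distributions of one sample at different sizes have the same statistics as those of different samples.*

For example, let $q_L$ be any moment of $P_J^{(L)}$. Equation (4) and the inequality $(\mathrm{Av}_N\mathbb Eq_L)^2\le\mathrm{Av}_N(\mathbb Eq_L)^2$ give, almost surely,

$$
\liminf_N\big[\mathrm{Av}_N\,q_L^2-(\mathrm{Av}_N\,q_L)^2\big]\ \ge\ \liminf_L\mathrm{Var}\,q_L .
$$

This makes quantitative the finding of Ref. [1] that non-self-averaging prevents convergence.

Theorem 1 also constructs AW laws from a single sample. Extend the couplings in $E_L$ periodically, and let $\xi_L$ be the empirical distribution of the $n_L^d$ translates of the pair (couplings, $\rho_J^{(L)}$). Integrals against $\xi_L$ are invariant functions, and the limit points of $\mathbb E\xi_L$ are the AW joint laws.

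Regard the couplings as elements of $[-\infty,\infty]$, so that the space of pairs is compact. Then (3) gives $\mathrm{Av}_N(\xi_L-\mathbb E\xi_L)\to0$ weakly, almost surely. The limit points of $\mathrm{Av}_N\xi_L$ are therefore nonrandom mixtures of AW joint laws.

Theorem 1 cannot be extended to equal weights on all sizes. Let $S_L=\sum_{e\in E_L}\varphi(J_e)$, with $\varphi(J_e)$ bounded, centered and nonconstant. Then $S_L$ gives equality in (2). Taking $G_L=\operatorname{sign}S_L$, the central limit theorem gives

$$
\mathrm{Var}\Big(\frac1N\sum_{L\le N}G_L\Big)\to\frac4\pi\iint_{0<s<t<1}\arcsin\big((s/t)^{d/2}\big)\,ds\,dt>0 .
$$

This is the mechanism behind the examples of Ref. [8].

## IV. The couplings seen from a spin configuration

From now on $\nu$ is *symmetric and unimodal*. This means that it consists of a possible atom at zero, of mass less than one, and an even density that is nonincreasing on $(0,\infty)$. By Khinchine's theorem [15] we may write

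$$
J_e=s_eU_e ,
$$

where the $s_e\ge0$ are i.i.d., and the $U_e$ are i.i.d. uniform on $[-1,1]$ and independent of them.

Consider the model on any finite graph $\mathcal G=(V,E)$ without loops. Fix $\beta<\infty$ and the scales $s$. Draw $U$, then draw $\sigma$ from the Gibbs state, and put $K_e=U_e\sigma_e$.

For fixed $\sigma$, the map $U\mapsto K$ preserves the uniform measure. It also preserves the partition function, being a gauge transformation. It follows that *$\sigma$ is uniform and independent of $K$*. The density of $K$ relative to the uniform probability on $[-1,1]^E$ is

$$
p_{\mathcal G}(K)=2^{|V|}\Big[\sum_{\tau\in\{\pm1\}^V}\exp\Big(-2\beta\sum_{e:\,\tau_e=-1}s_eK_e\Big)\Big]^{-1}. \tag{5}
$$

The function $\log p_{\mathcal G}$ is concave, because the logarithm of a sum of exponentials of linear functions is convex. It is also nondecreasing in each $K_e$.

Change variables by $K_e=1-2z_e^2$, with $z_e\in(0,1)$. The Lebesgue density of $z$ is

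$$
p_{\mathcal G}\big((1-2z_e^2)_{e\in E}\big)\prod_{e\in E}2z_e .
$$

The first factor is log-concave, since a nondecreasing concave function of concave functions is concave. A related substitution for monotone log-concave functions is used in Ref. [16]. For the second factor, $(\log z)''\le-1$ on $(0,1)$.

The density of $z$ is therefore $e^{-|z|^2/2}$ times a log-concave function on an open convex set. Every such probability measure satisfies [17]

$$
\mathbb E\,e^{t\Phi}\le\exp\big(t\,\mathbb E\Phi+t^2\gamma^2/2\big),\qquad t\in\mathbb R, \tag{6}
$$

for any $\Phi(z)$ with Euclidean Lipschitz constant $\gamma$.

**Lemma 2.** *Let $\mathcal G'=(V,E')$ be obtained from $\mathcal G$ by deleting $k$ bonds. If $\Phi$ is a $\gamma$-Lipschitz function of $(z_e)_{e\in E'}$, then*

$$
|\mathbb E_{\mathcal G}\Phi-\mathbb E_{\mathcal G'}\Phi|\le\gamma\sqrt{2k\log2}.
$$

*Proof.* Setting the deleted coordinates to zero in (5) gives $p_{\mathcal G'}$. By monotonicity, $p_{\mathcal G}\ge p_{\mathcal G'}$ whenever these $k$ coordinates are all nonnegative. They range over a set of uniform measure $2^{-k}$, so

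$$
\mathbb E_{\mathcal G}e^{t\Phi}\ge2^{-k}\,\mathbb E_{\mathcal G'}e^{t\Phi}\ge2^{-k}\exp(t\,\mathbb E_{\mathcal G'}\Phi).
$$

Comparison with (6) yields

$$
t(\mathbb E_{\mathcal G'}\Phi-\mathbb E_{\mathcal G}\Phi)\le k\log2+t^2\gamma^2/2
$$

for every real $t$. Optimize over $t$. ∎

The bound involves neither the temperature nor the strengths of the deleted bonds.

## V. The averaged state

For $L>w\ge1$, let $\mu_L^w$ be the joint law of the couplings in $E_w$ and the spins in $\Lambda_{w+1}$, with the spins drawn from $\rho_J^{(L)}$. Write $\|\mu-\mu'\|=\sup_{|f|\le1}|\mu(f)-\mu'(f)|$. Constants $C$ in the next theorem and its proof depend only on $d$.

**Theorem 2.** *For every symmetric unimodal $\nu$, every $0<\beta\le\infty$, and $L'\ge L>w$,*

$$
\|\mu_L^w-\mu_{L'}^w\|\le C\,w^dL^{-1/4}. \tag{7}
$$

*Proof.* We may assume $\beta<\infty$, since $\mu_L^w$ converges in total variation as $\beta\to\infty$. We may also assume $L\ge2(w+1)$, since otherwise the bound is trivial for large $C$.

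Let $b=|E_w|$, and let $\pi_L$ be the law of $(s_e,K_e)_{e\in E_w}$ on the torus $\Lambda_L$. The spins are uniform and independent of $(s,K)$, and $J_e=s_eK_e\sigma_e$. It therefore suffices to bound $\|\pi_L-\pi_{L'}\|$.

*Lipschitz observables.* Let $\phi$ be a bounded function of $(s_e,z_e)_{e\in E_w}$ that is $\gamma$-Lipschitz in $z$ for each $s$. Put $n=n_L$, and place $M=\lfloor n_{L'}/n\rfloor^d$ disjoint translates of $\Lambda_L$ in the torus $\Lambda_{L'}$.

Delete the bonds that leave these cubes through their faces, so that each becomes an isolated cube with free boundary conditions. The number of deleted bonds satisfies $k\le2dMn^{d-1}$.

Let $\Phi$ be the average of the translates of $\phi$ over all positions at which $\Lambda_{w+1}$ fits inside one of the cubes. The number of positions is

$$
m=M(n-2w-2)^d\ge M(n/2)^d.
$$

Each bond enters at most $b$ of these translates. By Cauchy-Schwarz, $\Phi$ has Lipschitz constant at most $\gamma\sqrt{b/m}$.

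Before the deletion, $\Phi$ has mean $\pi_{L'}(\phi)$, by translation invariance. After it, the mean is a number $c_L(\phi)$ computed in one free cube, which does not depend on $L'$. Apply Lemma 2 at fixed $s$ and average over $s$:

$$
|\pi_{L'}(\phi)-c_L(\phi)|\le\gamma\sqrt{2\log2\cdot kb/m}\le C\gamma\sqrt{b/L}.
$$

This also holds for $L'=L$. Hence

$$
|\pi_L(\phi)-\pi_{L'}(\phi)|\le C\gamma\sqrt{b/L}. \tag{8}
$$

*Bounded observables.* Let $|f(s,K)|\le1$, and extend $f$ by zero outside $K\in[-1,1]^b$. For $0<\delta\le1$, let $\phi(s,K)$ be the average of $f(s,K-h)$ over $h\in[0,\delta]^b$.

This function is $2/\delta$-Lipschitz in each $K_e$. Since $|dK_e/dz_e|\le4$, it is $8\sqrt b/\delta$-Lipschitz in $z$.

On either torus, condition on all the scales, and let $r$ be the Lebesgue density of $(K_e)_{e\in E_w}$, extended by zero to $\mathbb R^b$. As a marginal of (5), it is nondecreasing in each coordinate inside the cube.

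Let $r_{e,t}$ denote $r$ with its $e$th argument increased by $t\in[0,1]$. Then $r_{e,t}\ge r$ except where $K_e>1-t$. Both functions have integral one, so

$$
\|r_{e,t}-r\|_1=2\int(r-r_{e,t})_+\le2\,\mathbb P(K_e>1-t)\le2t .
$$

The last inequality holds because $|K_e|=|U_e|$ is uniform on $[0,1]$.

Shifting one coordinate at a time shows that the means of $f$ and $\phi$ differ by at most $2b\delta$ on each torus. Together with (8), this gives

$$
\|\pi_L-\pi_{L'}\|\le4b\delta+\frac{Cb}{\delta\sqrt L}.
$$

Take $\delta=L^{-1/4}$. ∎

By (7), the laws $\mu_L^w$ converge for each $w$. Their limits are consistent and define a joint law of $(J,\sigma)$ on $\mathbb Z^d$. Let $\rho_J$ be the conditional law of $\sigma$ given $J$, with expectation $\langle\cdot\rangle_\rho$.

This is the averaged state of Ref. [3], obtained here along all sizes, as was anticipated there. It is the barycenter of every AW metastate. Letting $L'\to\infty$ in (7) gives, for $A\subseteq\Lambda_w$ and $L>w$,

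$$
\mathbb E\,\Big|\,\mathbb E\big[\langle\sigma_A\rangle_L-\langle\sigma_A\rangle_\rho\,\big|\,\mathcal F_w\big]\Big|\le Cw^dL^{-1/4}. \tag{9}
$$

In particular, $\langle\sigma_A\rangle_L\to\langle\sigma_A\rangle_\rho$ weakly in $L^2$.

The polynomial dependence on $w$ in (9) allows the window to contain an entire smaller system. This yields an almost sure statement.

**Theorem 3.** *Let $\nu$ be symmetric and unimodal, let $0<\beta\le\infty$, and let the weights satisfy (B). For almost every $J$ and every finite $A$,*

$$
\mathrm{Av}_N\langle\sigma_A\rangle_L\to\langle\sigma_A\rangle_\rho .
$$

*Proof.* Fix $A$, and ignore the finitely many $L$ with $A\not\subseteq\Lambda_L$. Put

$$
X_L=\langle\sigma_A\rangle_L-\mathbb E[\langle\sigma_A\rangle_\rho\mid\mathcal F_L].
$$

Then $|X_L|\le2$, and $X_L$ is $\mathcal F_L$-measurable. Apply (9) to the system of size $L'$ with window $w=L$. For $L'\ge L^{8d}$ this gives

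$$
|\mathbb EX_LX_{L'}|\le2\,\mathbb E\big|\mathbb E[X_{L'}\mid\mathcal F_L]\big|\le CL^d(L')^{-1/4}\le C(L')^{-1/8}.
$$

By (B), the sizes between $L$ and $L^{8d}$ have total weight bounded uniformly in $L$. Splitting the sizes into intervals $[2^{2^j},2^{2^{j+1}}]$ also shows that $\sum_{L'}a_{L'}(L')^{-1/8}<\infty$.

Lemma 1 therefore gives $\mathrm{Av}_NX_L\to0$ almost surely. Finally, $\mathbb E[\langle\sigma_A\rangle_\rho\mid\mathcal F_L]\to\langle\sigma_A\rangle_\rho$ almost surely by martingale convergence. There are only countably many sets $A$. ∎

## VI. The histogram over sizes

Theorem 3 concerns the mean of the histogram. Applying it at modified couplings gives information about the histogram itself.

A *pure pair* is a state $\Pi(\alpha)=\frac12(\alpha+\bar\alpha)$, where $\alpha$ is an extremal Gibbs state and $\bar\alpha$ is its global flip. We allow $\alpha=\bar\alpha$. In the paramagnetic, droplet and chaotic pairs pictures, the metastate is carried by pure pairs [3].

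**Theorem 4.** *Under the assumptions of Theorem 3, let $\kappa_J$ be any AW metastate. For almost every $J$, every limit point $\lambda$ of the histogram $\lambda_{J,N}$ has barycenter $\rho_J$ and the following properties.*

*(a) If $\beta=\infty$ and $\nu$ has no atom, then $\lambda=\kappa_J$.*

*(b) If $\beta<\infty$ and $\kappa_J$ is carried by pure pairs, then $\lambda=\kappa_J$.*

*(c) If $\beta<\infty$, then $\lambda$ is a point mass if and only if $\kappa_J$ is, and in that case they are equal.*

*(d) If $\beta<\infty$, each nearest-neighbor correlation $\langle\sigma_e\rangle_\Gamma$ has the same distribution under $\lambda$ as under $\kappa_J$.*

*The same statements hold with any other AW metastate in place of $\lambda$.*

By compactness, whenever all limit points equal $\kappa_J$, the histogram converges to it.

*Proof.* The barycenter is identified by Theorem 3 for $\lambda$, and by Theorem 2 for AW metastates.

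In case (a), every finite-volume ground state is almost surely unique up to a global flip. Both $\lambda$ and $\kappa_J$ are therefore carried by the closed set of states $\frac12(\delta_\sigma+\delta_{-\sigma})$. A probability measure on that set is determined by its barycenter.

Now let $\beta<\infty$. Both measures are carried by flip-symmetric Gibbs states. Indeed, these states are defined by countably many closed conditions, each of which holds for $\rho_J^{(L)}$ once $L$ is large.

For a finitely supported change $\Delta$ of the couplings, put

$$
f_\Delta=\exp\Big(\beta\sum_e\Delta_e\sigma_e\Big),
\qquad
\langle\cdot\rangle_{\Gamma^\Delta}=\frac{\langle\,\cdot\,f_\Delta\rangle_\Gamma}{\langle f_\Delta\rangle_\Gamma}.
$$

By unimodality, there is an open interval $I$ with $\nu(I)=1$ on which $\nu$ has positive density. Call $\Delta$ *admissible* if $J_e+\Delta_e\in I$ for every $e$. We claim that for almost every $J$ and all admissible $\Delta$,

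$$
\int\Gamma^\Delta\,d\lambda=\int\Gamma^\Delta\,d\kappa_J . \tag{10}
$$

Fix a finite set $B$ of bonds and write $J=(J_B,J')$. For $y\in I^B$ and all large $L$,

$$
\big(\rho_J^{(L)}\big)^{y-J_B}=\rho^{(L)}_{(y,J')}. \tag{11}
$$

By Theorem 3 and Fubini's theorem, for almost every $J'$ the size average of (11) converges to $\rho_{(y,J')}$ for $\nu^B$-almost every $y$. The left side of (10), with $\Delta=y-J_B$, therefore equals $\rho_{(y,J')}$. The exceptional set does not depend on $\lambda$.

For the right side, let $y$ be an independent copy of $J_B$. Integrate any correlation in (11) against a bounded continuous local function of $(J,y)$, and pass to the limit along the sizes defining $\kappa_J$. The weak convergence following (9) gives

$$
\int\Gamma^{y-J_B}\,d\kappa_J=\rho_{(y,J')}
$$

for almost every $(J,y)$. Both sides of (10) are continuous in $y$, so they agree throughout $I^B$. There are countably many sets $B$, which proves the claim. The argument for the right side also establishes (10) between any two AW metastates.

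For (d), change a single bond and put $u=\langle\sigma_e\rangle_\Gamma$ and $t=\tanh\beta\Delta_e$. Then

$$
\langle\sigma_e\rangle_{\Gamma^\Delta}=\frac{u+t}{1+tu}=u+(1-u^2)\sum_{k\ge1}(-u)^{k-1}t^k .
$$

Comparing coefficients of $t$ in (10) shows recursively that all moments of $u$ agree. Since $|u|\le1$, this proves (d).

For (b) and (c), note that $\partial_{\Delta_e}\log\langle f_\Delta\rangle_\Gamma=\beta\langle\sigma_e\rangle_{\Gamma^\Delta}$. Integrating (10) along the segment from $0$ to $\Delta$ gives

$$
\int\log\langle f_\Delta\rangle_\Gamma\,d\lambda=\int\log\langle f_\Delta\rangle_\Gamma\,d\kappa_J . \tag{12}
$$

The numbers $\langle f_\Delta\rangle_\Gamma$, for admissible rational $\Delta$, determine a flip-symmetric state. They determine the derivatives at $\Delta=0$, which are the expectations of products of bond variables. Every even product of spins is such a product.

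If either measure is a point mass, it sits at $\rho_J$, and the common value in (12) is $\log\langle f_\Delta\rangle_\rho$. Equality in Jensen's inequality forces $\langle f_\Delta\rangle_\Gamma=\langle f_\Delta\rangle_\rho$ almost surely under the other measure. This proves (c).

Finally, each Gibbs state has a unique extremal decomposition $\Gamma=\int\alpha\,w_\Gamma(d\alpha)$, depending measurably on $\Gamma$ [18]. By uniqueness,

$$
\int w_\Gamma\,d\lambda=w_{\rho_J}=\int w_\Gamma\,d\kappa_J .
$$

In case (b), this identifies $\kappa_J$ as the image of $w_{\rho_J}$ under $\Pi$. Since $f_\Delta$ is even, Jensen's inequality gives

$$
\int\log\langle f_\Delta\rangle_\Gamma\,d\lambda
\ \ge\ \iint\log\langle f_\Delta\rangle_\alpha\,w_\Gamma(d\alpha)\,d\lambda
=\int\log\langle f_\Delta\rangle_\Gamma\,d\kappa_J .
$$

By (12), equality holds. For $\lambda$-almost every $\Gamma$, it follows that $\Pi(\alpha)=\Gamma$ for $w_\Gamma$-almost every $\alpha$. Thus $\lambda$ is also the image of $w_{\rho_J}$ under $\Pi$, which proves (b). ∎

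Theorem 4 implies a dichotomy at positive temperature, and at zero temperature when $\nu$ has no atom. *Either $\rho_J^{(L)}$ converges in probability along all sizes, or it does so along no coupling-independent sequence of sizes.*

To see this, suppose that one such sequence converges in probability. Its AW metastate is a point mass, so every AW metastate equals $\delta_{\rho_J}$. Hence $\mathbb E\langle\sigma_A\rangle_L^2\to\mathbb E\langle\sigma_A\rangle_\rho^2$ along all sizes. Together with weak convergence, this gives convergence in $L^2$.

## VII. Conclusions

The identification of system size with time can be made into a theorem with explicit weights that are independent of dimension and temperature. On the scale of $\log L$, one sample reproduces the disorder statistics of every bounded translation-invariant order parameter, whatever the coupling distribution. On the scale of $\log\log L$, for symmetric unimodal couplings, one sample reproduces the averaged state at a fixed location.

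For the latter couplings, one sample reproduces the whole metastate in the paramagnetic, droplet and chaotic pairs pictures. Whether the metastate is dispersed is independent of the sequence of sizes used to construct it.

These results do not decide which picture describes the EA model, and three questions about the size dynamics remain. First, Theorems 2–4 do not cover $\pm J$ couplings, for which only Section III applies. Second, when a dispersed metastate involves mixtures of several pairs, as in the nonstandard mean-field picture, we have identified the histogram of each nearest-neighbor correlation but not their joint histogram. Third, we do not know whether condition (B) can be weakened to (A) at a fixed location.
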